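\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\begin{document}

\title{Uniqueness in an inverse obstacle scattering problem with a single plane wave:
obstacles bounded by circular arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider inverse obstacle scattering for the Helmholtz equation in two dimensions.
We show that the far-field pattern of one plane wave, with any wave number and any direction,
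determines every obstacle bounded by finitely many circular arcs and line segments.
Each piece may be sound-soft or sound-hard, and this is determined too.
No assumption is made on size, convexity, the number of components or the presence of corners.
This solves Schiffer's problem in a class that contains all polygons and all finite unions of
disjoint discs, and whose boundaries approximate every smooth curve in $C^1$.
The proof follows the growth of the complexified wave through repeated reflections in circles.
Applications to obstacles above a reflecting ground and to the far-field equation are included.

\noindent
AMS: 35R30, 35P25, 35B60
\end{abstract}

\section{Introduction}

The single measurement version of the {\it enclosure method} reads geometric information about
an unknown obstacle from the exponential growth of one integral of the observed field.
For a sound-hard polygon, Ikehata showed that it yields the convex hull from one plane wave
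\cite{I1}, and also from one sufficiently distant point source \cite{I2}.
The method relies on corners. The wave scattered by a disc, for example, continues up to the
center, so the growth of the integral does not locate the boundary.

Behind these results stands a more basic question, usually called {\it Schiffer's problem}:
does one incident wave at one wave number determine the obstacle? See \cite{CK2}.
This paper gives a positive answer for a large class of {\it curved} obstacles.
We first describe the setting and review what is known.

Throughout, the word {\it circle} includes straight lines, and {\it arc} includes line segments.
A {\it circular polygon} is a nonempty bounded open set $D\subset\R^2$ with Lipschitz boundary,
such that $G=\R^2\setminus\overline D$ is connected and $\partial D$ is a finite union of arcs.
These arcs are the {\it sides} of $D$. Each side is either sound-soft or sound-hard.
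The set $D$ need not be connected.

Let $k>0$, and let the incident field $u^i$ be an entire solution of the Helmholtz equation.
The total field $u=u^i+u^s\in H^1_{\rm loc}(\overline G)$ satisfies
$$
\begin{array}{c}
\displaystyle \triangle u+k^2u=0\ \text{ in } G,\\[2mm]
\displaystyle u=0\ \text{ on sound-soft sides},\qquad
\frac{\partial u}{\partial\nu}=0\ \text{ on sound-hard sides},\\[3mm]
\displaystyle \lim_{r\to\infty}\sqrt r\Big(\frac{\partial u^s}{\partial r}-iku^s\Big)=0,\qquad r=|x|.
\end{array}
$$
The {\it far-field pattern} $F_D$ is defined by
$u^s(r\varphi)=r^{-1/2}e^{ikr}\big(F_D(\varphi)+o(1)\big)$, $\varphi\in S^1$.
For the plane wave $u^i=e^{ikx\cdot d}$, $d\in S^1$, we write $F_D(\varphi;d,k)$.

\begin{theorem}[\cite{CY,AR,EY,L,Y}]\label{known}
Fix $k>0$ and $d\in S^1$. The function $F_D(\,\cdot\,;d,k)$ determines $D$ within each of the
following classes: sound-soft polygons, sound-hard polygons, single sound-soft discs,
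and single sound-hard discs.
\end{theorem}

For polygons of mixed type see \cite{LZ}.
Other uniqueness results for one wave require the obstacles to be small compared with the
wavelength \cite{CS,Gi}, close to each other \cite{SU}, or nowhere analytic \cite{HNS}.
There are also results for randomly chosen measurements \cite{HL,APSS}.
A recent account is given in the introduction of \cite{LLO}.
To our knowledge, uniqueness for arbitrary $k$ and $d$ was not known for
unions of several discs, or for polygons with rounded corners.

The proofs for polygons and for discs do not combine.
For polygons one reflects the wave in a line, and so produces new lines on which the boundary
condition holds. The Helmholtz equation has no point-to-point reflection law in a proper circle
(see \cite{KS}), so this process stops at the first curved side.
For a disc one uses separation of variables, which a second disc already destroys.

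\medskip\noindent
{\bf Inverse Problem.} Fix $k>0$ and $d\in S^1$. Determine a circular polygon $D$ and its
boundary condition from $F_D(\,\cdot\,;d,k)$.
\medskip

Our main result is the following.

\begin{theorem}\label{main}
Fix $k>0$ and $d\in S^1$. Let $D_1$ and $D_2$ be circular polygons with
$$F_{D_1}(\varphi;d,k)=F_{D_2}(\varphi;d,k)\quad\text{for all }\varphi\in S^1 .$$
Then $D_1=D_2$, and the boundary conditions agree except at finitely many points.
\end{theorem}

No bound on the size or on the number of sides is needed.
Every smooth closed curve is a $C^1$ limit of $C^{1,1}$ curves made of finitely many arcs,
so the theorem applies to a dense family of obstacles without corners.

The proof uses only the fact that the complexified plane wave has positive exponential type.
To describe the second result, expand the incident field as
$$u^i=\sum_{n\in\mathbb Z}b_nJ_n(kr)e^{in\theta}.$$

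\begin{theorem}\label{general}
Assume that
\begin{equation}\label{type}
0<\limsup_{|n|\to\infty}|b_n|^{1/|n|}<\infty .
\end{equation}
If two circular polygons produce the same far-field pattern for $u^i$, and this pattern is not
identically zero, then the conclusions of Theorem \ref{main} hold.
\end{theorem}

Condition \eqref{type} holds for plane waves, where $|b_n|=1$. It also holds for every Herglotz wave
whose kernel does not extend holomorphically from $S^1$ to $\C\setminus\{0\}$.
The lower bound cannot be omitted. For $u^i=J_0(k|x|)$, the sound-soft disc of radius $a$ about the
origin scatters the wave $-\big(J_0(ka)/H_0^{(1)}(ka)\big)H_0^{(1)}(k|x|)$, and the coefficient takes
the same nonzero value for infinitely many $a$.

The roles of source and receiver can be exchanged.

\begin{corollary}
Fix $k>0$ and $\varphi_0\in S^1$. A circular polygon and its boundary condition are determined by
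$F_D(\varphi_0;d,k)$ given for $d$ in any infinite subset of $S^1$.
\end{corollary}

\begin{proof}
By reciprocity \cite{CK}, the data are values of $F_D(\,\cdot\,;-\varphi_0,k)$ on an infinite set.
This function is analytic on $S^1$, so Theorem \ref{main} applies.
\end{proof}

The idea of the proof is as follows. If two obstacles have the same data, then $u$ is an
eigenfunction of a bounded region $\Omega$ with circular sides.
We take a path from $\Omega$ to infinity and fold it back into $\Omega$ by reflections in the sides.
The values of $u$ are not preserved by these reflections. Two other things are preserved:
the possibility of analytic continuation, and an exponential growth rate in the complex domain.
The difficulty is that infinitely many reflections may occur on a finite part of the path.
We show that the composed reflections then magnify a small disc so strongly that either $u$ is
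entire or its growth rate is wrong.

The tools for a single reflection are classical. They are Vekua's complexification \cite{V} and
Lewy's nonlocal reflection \cite{Le}, which Millar \cite{M} used to locate singularities of continued
solutions. Following a path to infinity through repeated reflections is the idea of \cite{AR,EY}.
Magnification near an accumulation point is familiar from the theory of Kleinian groups,
although our group need not be discrete.

The paper is organized as follows. Theorems \ref{main} and \ref{general} are proved in Section 2.
We reduce them to Proposition \ref{key}, develop the tools in Subsections 2.1 and 2.2, and complete
the proofs in Subsections 2.3 and 2.4. Section 3 contains two other applications.

\section{Proof of Theorems \ref{main} and \ref{general}}

We identify $\R^2$ with $\C$ and write $\widehat\C=\C\cup\{\infty\}$.
A {\it solution} always means a solution of $\triangle f+k^2f=0$.
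Both theorems rest on the following statement about a single obstacle.

\begin{proposition}\label{key}
Let $u$ be the total field of a circular polygon $D$, and assume \eqref{type}.
Let $\Omega\subset G$ be a nonempty bounded open set whose boundary is a finite union of arcs.
Suppose that, apart from finitely many points called vertices, every point of $\partial\Omega$ has a
neighbourhood in which:
\begin{itemize}
\item $\partial\Omega$ is a single arc, and $\Omega$ lies on exactly one side of it;
\item $u|_\Omega$ continues analytically across the arc, and satisfies $u=0$ or
$\partial u/\partial\nu=0$ on it.
\end{itemize}
Then $u$ extends to an entire solution.
\end{proposition}

\subsection{Continuation and growth along a path}

All paths are piecewise $C^1$ and lie in $\C$.
A path $\eta:[0,\infty)\to\C$ is {\it admissible} if there is a M\"obius map $M$ with
$\eta(s)=M(s)$ for all large $s$. There are two possibilities.
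\begin{itemize}
\item If $M(\infty)=\infty$, then $\eta(s)=v\omega s+\text{const}$ for large $s$, with $v>0$ and
$|\omega|=1$. We say that $\eta$ {\it escapes with velocity} $v\omega$.
\item Otherwise $\eta$ has finite length, and $|\eta(s)-M(\infty)|$ is comparable to $1/s$ for large $s$.
\end{itemize}
In both cases the length of $\eta|_{[0,T]}$ is $O(T)$.
The image of an admissible path under a M\"obius or anti-M\"obius map is admissible,
provided that it does not pass through $\infty$.

Let $f$ be a real solution near a point $p$. Write $f(z)=U(z,\bar z)$, where $U(z,w)$ is
holomorphic near $(p,\bar p)$. Then
$$U_{zw}=-cU,\qquad c=k^2/4 .$$
We put $\Phi(z)=U(z,\bar p)$. Since $f$ is real, $U(p,w)=\overline{\Phi(\bar w)}$.
Continuation along an admissible path means analytic continuation along each compact part of it.
If $\Phi$ continues along an admissible path $\eta$ from $p$, we define the {\it rate}
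$$
\varrho(f,\eta)=\limsup_{T\to\infty}\frac1T\log\Big(1+\max_{0\le s\le T}|\Phi(\eta(s))|\Big).
$$

\begin{lemma}\label{vekua}
The germ $f$ continues as a solution along a path from $p$ if and only if $\Phi$ continues
holomorphically along it. In that case, with the integral taken along the path,
\begin{equation}\label{riemann}
\Phi(z)=f(p)+\int_p^z\big(Q\,\partial_\zeta f\,d\zeta+f\,\partial_{\bar\zeta}Q\,d\bar\zeta\big),
\qquad Q=J_0\Big(k\sqrt{(\zeta-z)(\bar\zeta-\bar p)}\Big).
\end{equation}
The rate does not change if an initial piece of $\eta$ is deleted and $f$ is replaced by its
continuation along that piece.
\end{lemma}

\begin{proof}
Replace $\bar\zeta$ by an independent variable $w$. Since $Q_{\zeta w}=-cQ$, the form
$QU_\zeta\,d\zeta+UQ_w\,dw$ is closed. Also $Q=1$ on $\zeta=z$ and on $w=\bar p$.
Integration around the triangle with corners $(p,\bar p)$, $(z,\bar z)$, $(z,\bar p)$ gives
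\eqref{riemann} near $p$. If $f$ continues along the path, the right-hand side of \eqref{riemann}
is a real-analytic continuation of $\Phi$, and is therefore holomorphic.

Conversely, suppose that $\Phi$ continues along a compact path.
Uniformize the universal cover of a thin neighbourhood of the path on the Riemann surface of $\Phi$.
This gives a locally biholomorphic map $a$ from the unit disc $Y$ into $\C$, with $a(0)=p$, such that
the path lifts to $Y$ and $\phi=\Phi\circ a$ is holomorphic on $Y$.
Put $b(t)=\overline{a(\bar t)}$. Near $(0,0)$ the function $V(s,t)=U(a(s),b(t))$ satisfies
$$V(s,t)=\phi(s)+\overline{\phi(\bar t)}-\phi(0)-c\int_0^s\!\!\int_0^tV\,db\,da .$$
On a compact bidisc in $Y\times Y$, put $\ell=\max(|s|,|t|)$.
The double integral, taken along radii, turns a bound $\ell^n$ into a bound $C\ell^{n+2}/(n+2)$.
Successive approximations therefore converge and extend $V$ holomorphically to $Y\times Y$.
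The function $V(s,\bar s)$ is the required continuation of $f$.

For the last assertion let $[0,t_1]$ be the deleted interval. Now write
$V(s,t)=U(\eta(s),\overline{\eta(t)})$ for $0\le s\le T$ and $0\le t\le t_1$.
For $t_0\in\{0,t_1\}$ we have
$$V(s,t)=V(s,t_0)+V(0,t)-V(0,t_0)-c\int_0^s\!\!\int_{t_0}^tV\,d\bar\eta\,d\eta .$$
Let $A(s)$ be the length of $\eta|_{[0,s]}$. In the supremum norm of
$V\exp(-\lambda A(s)-\mu|A(t)-A(t_0)|)$, the last term has norm at most $c/(\lambda\mu)$ times that of $V$.
Taking $\lambda=T^{-1/2}$ and $\lambda\mu=2c$, we get
$$\max|V|\le Ce^{C\sqrt T}\Big(1+\max_{0\le s\le T}|V(s,t_0)|\Big).$$
Hence $V(\,\cdot\,,0)$ and $V(\,\cdot\,,t_1)$ have the same rate.
\end{proof}

The continuation statement in the next lemma is Lewy's reflection principle \cite{Le}.
We include the proof because we also need an estimate.

\begin{lemma}\label{reflect}
Let $\sigma$ be the reflection in a circle $\Gamma$. Let $f$ be a real solution near $p\in\Gamma$
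with $f=0$ or $\partial f/\partial\nu=0$ on $\Gamma$ near $p$.
Let $\eta$ be a compact or admissible path from $p$ that avoids $\sigma(\infty)$.
Then $f$ continues along $\eta$ if and only if it continues along $\sigma\eta$.
If it does and $\eta$ is admissible, then
$$\varrho(f,\sigma\eta)=\varrho(f,\eta).$$
\end{lemma}

\begin{proof}
If $\Gamma$ is a line, then $f\circ\sigma=\mp f$. Hence $\Phi(\sigma z)=\mp\overline{\Phi(z)}$,
and the lemma follows.

Let $\Gamma$ be a proper circle. By symmetry it suffices to assume that $f$ continues along $\eta$,
and to prove continuation along $\sigma\eta$ together with $\varrho(f,\sigma\eta)\le\varrho(f,\eta)$.
For a compact part of $\eta$ choose $a:Y\to\C$ and $\phi$ as in the previous proof,
with $a$ omitting the center of $\Gamma$. This time put
$$b=\overline{\sigma\circ a},\qquad V(s,t)=U(a(s),b(t)).$$
The map $b$ is holomorphic, $b(0)=\bar p$, and
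\begin{equation}\label{edges}
V(s,0)=\phi(s),\qquad V(0,t)=\overline{\Phi(\sigma a(t))}.
\end{equation}
The diagonal $s=t$ is the complexification of $\Gamma$. On it, the Dirichlet condition reads $V=0$
and the Neumann condition reads $V_s=V_t$. Integrating $V_{st}=-c\,a'(s)b'(t)V$, we obtain
\begin{equation}\label{darboux}
V(s,t)=V(t,t)+\phi(s)-\phi(t)-c\int_t^s\!\!\int_0^tV\,db\,da .
\end{equation}
Here $V(t,t)=0$ in the Dirichlet case. In the Neumann case $\frac{d}{dt}V(t,t)=2V_s(t,t)$, so
\begin{equation}\label{neumann}
V(t,t)=2\phi(t)-\phi(0)-2c\int_0^t\Big(\int_0^{s'}V(s',t')\,db(t')\Big)da(s').
\end{equation}
Insert this in \eqref{darboux} and write $\int_t^s=\int_0^s-\int_0^t$.
As before, successive approximations extend $V$ holomorphically to $Y\times Y$.
By \eqref{edges} and Lemma \ref{vekua}, $f$ continues along $\sigma\eta$.

To estimate $V$, take all integrals along the lifted path, and let $s,t\in[0,T]$ now denote
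values of the path parameter. Let $A(s)$ and $B(s)$ be the lengths of $\eta$ and $\sigma\eta$ on $[0,s]$.
For $\lambda,\mu>0$ use the weight
$$E(s,t)=\exp\Big(\lambda A(t)+\lambda|A(s)-A(t)|+\mu B(t)\Big)\ge1 .$$
We claim that the integral of $E\,dB\,dA$ over the region in \eqref{darboux} is at most
$E(s,t)/(\lambda\mu)$.
\begin{itemize}
\item If $s\ge t$, then $E(s',t')=e^{\lambda A(s')+\mu B(t')}$ on that region.
\item If $s<t$, then $E(s',t')\le e^{2\lambda A(t)-\lambda A(s')+\mu B(t')}$ for
$s\le s'\le t$ and $0\le t'\le t$.
\end{itemize}
In both cases integration proves the claim.
The integral over the triangle in \eqref{neumann} is at most
$e^{\lambda A(t)+\mu B(t)}/(\lambda\mu)\le E(s,t)/(\lambda\mu)$.
With $\lambda\mu=6c$ we therefore have
$$\max|V/E|\le3\max_{[0,T]}|\phi|+\tfrac12\max|V/E| ,$$
and so
$$\max_{[0,T]^2}|V|\le6\,e^{2\lambda A(T)+\mu B(T)}\max_{[0,T]}|\phi| .$$
Since $\sigma(\infty)$ is finite, $\eta$ and $\sigma\eta$ cannot both escape.
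Thus one of $A(T)$, $B(T)$ is bounded and the other is $O(T)$.
Take $\lambda=T^{-1/2}$ if $B$ is bounded, and $\mu=T^{-1/2}$ otherwise.
The exponential factor is then $e^{O(\sqrt T)}$, and \eqref{edges} gives the inequality for the rates.
\end{proof}

Next we compute the rates of the total field. Fix $R$ with
$\overline D\cup\overline\Omega\subset B_R=\{|z|<R\}$.

\begin{lemma}\label{rates}
There are $f\in\{\re u,\im u\}$ and a bounded function $h:S^1\to[0,\infty)$, not identically zero,
such that the following holds for every admissible path $\eta$ in $G$.
\begin{enumerate}
\item[(i)] If $\eta$ escapes with velocity $v\omega$, then $\varrho(f,\eta)=v\,h(\omega)$.
\item[(ii)] If $\eta$ has finite length and $\dist(\eta(s),\partial D)\ge s^{-N}$ for some $N$
and all large $s$, then $\varrho(f,\eta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the base point $p=0$, the functions $\Phi$ of $\re u^i$ and $\im u^i$ are
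$$\sum_{n\ge0}\frac{b_n+(-1)^n\overline{b_{-n}}}{2}\,\frac{(kz/2)^n}{n!},\qquad
\sum_{n\ge0}\frac{b_n-(-1)^n\overline{b_{-n}}}{2i}\,\frac{(kz/2)^n}{n!}.$$
By \eqref{type} both are entire functions of exponential type, and at least one has positive type.
Call that one $\Phi^i$, and choose $f$ accordingly.
We use two standard facts about such functions \cite[Chapter 5]{B}: the indicator
$\limsup_{s\to\infty}s^{-1}\log|\Phi^i(z_0+s\omega)|$ does not depend on $z_0$,
and its maximum over $\omega\in S^1$ is the type. Let $h$ be the positive part of the indicator.
For a plane wave one has $f=\re u$, $\Phi^i(z)=\cos(kz\bar d/2)$ and
$h(\omega)=\frac k2|\im(\omega\bar d)|$.

(i) By Lemma \ref{vekua} we may assume that $\eta$ is a half-line outside $B_{2R}$, starting at a point $p$.
The same lemma, applied after joining $0$ to $p$, shows that the incident part of $f$ has rate $vh(\omega)$.

Represent $u^s$ by Green's formula on $\partial B_R$. Its complexification at $(z,\bar p)$ is obtained
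by replacing $|x-\xi|$ in the kernels by $\sqrt{(z-\xi)(\bar p-\bar\xi)}$, where $|\xi|=R$.
For $z=\eta(s)$ this quantity has modulus between $R$ and $O(\sqrt s)$, and bounded argument.
The Hankel functions in the kernels are therefore $e^{O(\sqrt s)}$.
The same holds for $\overline{u^s}$. So the scattered part does not affect the rate.

(ii) Since $u\in L^2_{\rm loc}(\overline G)$, interior estimates give $|f|+|\nabla f|=O(s^{2N})$
at $\eta(s)$. By \eqref{riemann}, $\Phi(\eta(s))=O(s^{2N})$.
\end{proof}

\subsection{Folding a path into $\Omega$}

Let $\mathcal M$ be the group generated by the reflections in the circles that carry the arcs of
$\partial\Omega$. It is countable. Let $\mathcal E\subset\widehat\C$ be the orbit under $\mathcal M$ of
$\infty$ and the vertices of $\Omega$. Let $\mathcal L$ be the family of images under $\mathcal M$
of the circles that carry $\partial\Omega$ or $\partial D$. Both $\mathcal E$ and $\mathcal L$ are countable.

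Fix $\omega$ with $h(\omega)>0$. Choose a polygonal path $\gamma:[0,\infty)\to G$,
parametrized by length, such that:
\begin{itemize}
\item $\gamma(0)\in\Omega$, and $\gamma$ escapes with velocity $\omega$;
\item $\gamma$ avoids $\mathcal E$, and none of its finitely many straight pieces lies on a member
of $\mathcal L$.
\end{itemize}
This is possible because $G$ is connected and each successive corner of $\gamma$ only has to avoid
countably many lines. For every $W\in\mathcal M$, the path $W\gamma$ is admissible and avoids the vertices.
It meets the circles carrying $\partial\Omega$ or $\partial D$ only finitely often.

Put $t_0=0$ and $W_0=\mathrm{id}$. Given $t_m$ and $W_m$, let
$$t_{m+1}=\sup\{t\ge t_m: W_m\gamma([t_m,t])\subset\overline\Omega\}.$$
If $t_{m+1}<\infty$, then $W_m\gamma$ leaves $\overline\Omega$ at that time through a non-vertex point
of an arc. Let $\Gamma_{m+1}$ be the circle carrying that arc, let $\sigma_{m+1}$ be the reflection in it,
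and put $W_{m+1}=\sigma_{m+1}W_m$. The path $W_{m+1}\gamma$ lies in $\Omega$ immediately after $t_{m+1}$,
so $t_{m+2}>t_{m+1}$. We obtain a continuous {\it folded path}
$$x(t)=W_m\gamma(t)\in\overline\Omega,\qquad t_m\le t\le t_{m+1}.$$
In each interval $(t_m,t_{m+1})$ we have $x(t)\in\Omega$ with finitely many exceptions.
The points
$$p_m=W_m^{-1}(\infty)\in\mathcal E$$
will be called the {\it poles}. Note that $p_0=\infty$.

\begin{lemma}\label{transfer}
Let $t_m<\tau<t_{m+1}$ with $x(\tau)\in\Omega$. Let $\eta$ be a compact or admissible path from
$\gamma(\tau)$ that avoids $p_0,\dots,p_m$, and let $g\in\{\re u,\im u\}$.
The germ of $g$ at $\gamma(\tau)$ continues along $\eta$ if and only if the germ of $g$ at $x(\tau)$
continues along $W_m\eta$. If they continue and $\eta$ is admissible, the two rates are equal.
\end{lemma}

\begin{proof}
For $0\le j\le m$, let $\eta_j$ be $\gamma|_{[t_j,\tau]}$ followed by $\eta$.
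Consider the germ of $g|_\Omega$ at $x(t_j)$ and the path $W_j\eta_j$.

For $j\ge1$, the path $W_{j-1}\eta_{j-1}$ begins with the piece $x|_{[t_{j-1},t_j]}$.
This piece lies in $\overline\Omega$ and avoids the vertices, so the continuation along it is
$g|_\Omega$ itself. Deleting it leaves the path $W_{j-1}\eta_j=\sigma_jW_j\eta_j$, which starts at
$x(t_j)\in\Gamma_j$. By Lemmas \ref{vekua} and \ref{reflect}, continuation and rate are the same
for $j-1$ and for $j$.

Finally, for $j=0$ delete the piece $\gamma|_{[0,\tau]}\subset G$, and for $j=m$ delete the piece
$x|_{[t_m,\tau]}$.
\end{proof}

\begin{lemma}\label{infinite}
The folding does not stop, that is, $t_m<\infty$ for all $m$.
\end{lemma}

\begin{proof}
Suppose that $t_{m+1}=\infty$. Then $W_m\gamma(t)\in\overline\Omega$ for all $t\ge t_m$.
For large $t$ this path runs in $G$ along an arc and tends to the finite point $W_m(\infty)$.
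That arc does not lie on any circle carrying $\partial D$, and two distinct circles have contact of
order at most two. Hence $\dist(W_m\gamma(t),\partial D)\ge Ct^{-2}$ for large $t$, with $C>0$.

By Lemma \ref{rates}, the rate of $f$ is $0$ along a tail of $W_m\gamma$, and is $h(\omega)>0$ along
the corresponding tail of $\gamma$. This contradicts Lemma \ref{transfer}.
\end{proof}

We now put
$$t_\infty=\lim_{m\to\infty}t_m\in(0,\infty],\qquad
z_\infty=\lim_{t\uparrow t_\infty}\gamma(t)\in G\cup\{\infty\}.$$
The next two lemmas describe the poles near $z_\infty$. The first is purely geometric.

\begin{lemma}\label{length}
If the folded path has finite length, then $z_\infty=\infty$, the poles $p_m$ are finite for all
large $m$, and $p_m\to\infty$.
\end{lemma}

\begin{proof}
The folded path tends to a point $x_\infty\in\partial\Omega$, and $\Gamma_m$ passes through $x_\infty$
for all large $m$. If $x_\infty$ is not a vertex, then $\Gamma_m$ is eventually one fixed circle and
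$W_m$ takes only two values. This is impossible, since each path $W\gamma$ meets that circle
finitely often. So $x_\infty$ is a vertex, and $x(t)\ne x_\infty$ for all $t$.

Near $x_\infty$, the set $\Omega$ is a finite union of curvilinear sectors, each bounded by two arcs.
Their closures meet only at $x_\infty$, because $\Omega$ lies on only one side of each arc.
Hence $x(t)$ eventually stays in the closure of one sector.

Let $N$ be a M\"obius map with $N(x_\infty)=\infty$. It takes the circles carrying the two sides of that
sector to lines $L$ and $L'$. For $m_0$ large and $m\ge m_0$, the map
$$T_m=NW_mW_{m_0}^{-1}N^{-1}$$
is a product of reflections in $L$ and $L'$, so it is a Euclidean isometry. We have
$$Nx(t)=T_mNW_{m_0}\gamma(t),\qquad t_m\le t\le t_{m+1}.$$
Since $Nx(t)\to\infty$, the path $NW_{m_0}\gamma$ has infinite length on $[t_{m_0},t_\infty)$.
This forces $NW_{m_0}(z_\infty)=\infty$, that is, $z_\infty=W_{m_0}^{-1}(x_\infty)\in\mathcal E$.
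As $\gamma$ avoids $\mathcal E$, we conclude that $z_\infty=\infty$.

It follows that $NW_{m_0}$ is a similarity. After increasing $m_0$, the path $NW_{m_0}\gamma$ is a
half-line for $t\ge t_{m_0}$. So $Nx$ is straight between consecutive reflections.
Consequently $L\ne L'$, and the reflections alternate between $L$ and $L'$.

Suppose that $L$ and $L'$ meet at a point $o$. Each straight piece of $Nx$ then subtends at $o$ an angle
that is bounded below. Since $T_m$ fixes $o$, the half-line would subtend an infinite angle at $o$,
which is absurd. Thus $L$ and $L'$ are parallel, and $T_m^{-1}(\zeta)\to\infty$ for every $\zeta\in\C$.
The point $N(\infty)$ is finite and
$$p_m=(NW_{m_0})^{-1}T_m^{-1}N(\infty),$$
which proves the lemma.
\end{proof}

The second lemma is where the growth of the incident wave is used.

\begin{lemma}\label{poles}
Suppose that $p_m\to z_\infty$ in $\widehat\C$ along a subsequence. Then, for all large $m$ in this
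subsequence, $p_m=\infty$ and $W_m$ is a Euclidean isometry.
\end{lemma}

\begin{proof}
Let $\Delta\subset\widehat\C$ be an open spherical disc about $z_\infty$ with
$\Delta\setminus\{\infty\}\subset G$. Choose $\tau_m\in(t_m,t_{m+1})$ with
$x_m=x(\tau_m)\in\Omega$, and put $z_m=\gamma(\tau_m)$.
Along the subsequence, $z_m$ and $p_m$ both tend to $z_\infty$.
For large $m$, therefore, $K_m=W_m(\widehat\C\setminus\Delta)$ is a compact disc in $\C$ that does not
contain $x_m$.

We first show that $x_m$ lies in the unbounded component of $G\setminus K_m$.
Let $\chi$ be the chordal distance. By the invariance of the cross ratio, for
$\zeta,\zeta'\notin\Delta$,
$$
\frac{|W_m\zeta-W_m\zeta'|}{|W_m\zeta-x_m|}
=\frac{\chi(\zeta,\zeta')\,\chi(z_m,p_m)}{\chi(\zeta,z_m)\,\chi(\zeta',p_m)} .
$$
The right-hand side tends to $0$ uniformly. Fix $\xi_m\in K_m$ and put $\delta_m=|\xi_m-x_m|$.
Then $K_m$ lies in the closed disc of center $\xi_m$ and radius $\varepsilon_m\delta_m$, where
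$\varepsilon_m\to0$. Let $K'_m$ be the concentric closed disc of twice that radius.

Since $G$ is connected and has Lipschitz boundary, there is $\kappa>0$ with the following property.
Every $x\in G\cap B_R$ is joined to infinity by a path $\beta$ in $G$ with
$\dist(\beta(s),\partial D)\ge\kappa|\beta(s)-x|$. (Follow the axis of an interior cone up to a fixed
compact subset of $G$, then go to $\partial B_{2R}$, and then proceed radially.)
Take such a path from $x_m$. If it meets $K'_m$, then a point of $K'_m\cap G$ has distance at least
$\kappa(1-2\varepsilon_m)\delta_m$ from $\partial D$. For large $m$ this exceeds the diameter
$4\varepsilon_m\delta_m$ of $K_m'$, so $K'_m\subset G$. We can then make a detour along $\partial K'_m$.
This proves the assertion.

Fix a large $m$ in the subsequence, and let $\omega'\in S^1$ be arbitrary.
Choose a polygonal path $\eta'$ in $G\setminus K_m$ that starts at $x_m$, escapes with velocity
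$\omega'$, and avoids the finitely many points $W_mp_j$, $j\le m$.
Then $\eta=W_m^{-1}\eta'$ is an admissible path in $\Delta\setminus\{\infty\}\subset G$.
It starts at $z_m$, avoids $p_0,\dots,p_m$, and tends to $p_m$.
Both paths lie in $G$, so Lemmas \ref{transfer} and \ref{rates} give
\begin{equation}\label{compare}
\varrho(f,\eta)=\varrho(f,\eta')=h(\omega').
\end{equation}

If $p_m$ were finite, it would be a point of $G$, and Lemma \ref{rates}(ii) would give
$\varrho(f,\eta)=0$. This contradicts \eqref{compare} for $\omega'=\omega$.
Hence $p_m=\infty$, and $W_m$ is a similarity, with ratio $\lambda$ say.
The path $\eta$ then escapes with velocity $\lambda^{-1}\omega''$, where $\omega'\mapsto\omega''$ is a
bijection of $S^1$. By \eqref{compare}, $h(\omega'')=\lambda h(\omega')$.
Taking the supremum over $\omega'$ gives $\lambda=1$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{key}}

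It suffices to find $m$ and $\tau\in(t_m,t_{m+1})$ with $x(\tau)\in\Omega$ such that
\begin{equation}\label{goal}
W_m^{-1}(B_{2R})\subset G\setminus\{p_0,\dots,p_m\}.
\end{equation}
Indeed, Lemma \ref{transfer} then shows that the germs of $\re u$ and $\im u$ at $x(\tau)$ continue
along every path in $B_{2R}$. By the monodromy theorem they extend to solutions in $B_{2R}$.
These extensions agree with $\re u$ and $\im u$ on the connected set $G\cap B_{2R}$.
So $u$ extends to an entire solution.

\medskip\noindent
{\bf Case A.} Suppose that $z_\infty$ is finite.

By Lemma \ref{poles}, no subsequence of the poles tends to $z_\infty$.
Also $z_\infty\notin\mathcal E$, since $z_\infty$ lies on $\gamma$.
So there is a disc $\Delta\subset G$ centered at $z_\infty$ that contains no pole.

By Lemma \ref{length} the folded path has infinite length, whereas $t_\infty<\infty$.
Its speed is therefore unbounded. Write $|W_m'|$ for the local magnification factor of $W_m$.
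Along a subsequence we can choose $\tau_m\in(t_m,t_{m+1})$ with
$$x(\tau_m)\in\Omega,\qquad \gamma(\tau_m)\to z_\infty,\qquad |W_m'(\gamma(\tau_m))|\to\infty .$$
The map $W_m$, or its complex conjugate, is holomorphic and injective on $\Delta$.
By Koebe's one-quarter theorem, $W_m(\Delta)$ contains a disc about $x(\tau_m)$ whose radius tends to
infinity. Thus $W_m(\Delta)\supset B_{2R}$ for large $m$, and \eqref{goal} holds.

\medskip\noindent
{\bf Case B.} Suppose that $z_\infty=\infty$.

By Lemma \ref{poles} the finite poles form a bounded set, say $|p_m|\le R'$ with $R'\ge R$.

Assume first that $p_m=\infty$ for infinitely many $m$. For large such $m$, Lemma \ref{poles} shows that
$W_m$ is an isometry. Then $W_m^{-1}(B_{2R})$ is a disc of radius $2R$ that contains $\gamma(t_m)$.
Since $\gamma(t_m)\to\infty$, this disc eventually lies in $\{|z|>R'\}$, and \eqref{goal} holds.

It remains to exclude the possibility that $|p_m|\le R'$ for all large $m$.
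In that case there are numbers $a_m>0$ such that
\begin{equation}\label{mobius}
|W_mz-W_mz'|=\frac{a_m|z-z'|}{|z-p_m|\,|z'-p_m|},\qquad |W_m'(z)|=\frac{a_m}{|z-p_m|^2}.
\end{equation}
If $\Gamma_{m+1}$ is a line, then $p_{m+1}=p_m$ and $a_{m+1}=a_m$.

Let $\Gamma_{m+1}$ be a proper circle of radius $r$. Its center is
$\sigma_{m+1}(\infty)=W_{m+1}(p_m)$, and $W_{m+1}z$ lies on it for $z=\gamma(t_{m+1})$.
For large $m$ we have $|z|\ge3R'$, so \eqref{mobius} gives
$$r=\frac{a_{m+1}|z-p_m|}{|z-p_{m+1}|\,|p_m-p_{m+1}|}\ge\frac{a_{m+1}}{4R'} .$$
Only finitely many radii occur. Hence the sequence $a_m$ is bounded.

By \eqref{mobius}, the speed of the folded path is then $O(t^{-2})$, so this path has finite length.
Lemma \ref{length} now gives $p_m\to\infty$, a contradiction.

This completes the proof of Proposition \ref{key}. \hfill$\Box$

\subsection{Completion of the proof of Theorems \ref{main} and \ref{general}}

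We begin with Theorem \ref{general}. Let $G_j$ and $u_j$ be the exterior and the total field of $D_j$.
Let $G_0$ be the unbounded component of $G_1\cap G_2$.
By Rellich's lemma and unique continuation, $u_1=u_2$ in $G_0$.

Suppose that $D_1\ne D_2$. After exchanging the indices if necessary, $G_0\ne G_1$. Put
$$\Omega=G_1\setminus\overline{G_0}.$$
Since $G_1$ is connected, it contains a point of $\partial G_0$, and this point lies on $\partial D_2$.
Nearby points of $D_2$ belong to $\Omega$. So $\Omega$ is a nonempty bounded open set, and
$\partial\Omega\subset\partial D_1\cup\partial D_2$.

Take as vertices those points of $\partial\Omega$ that are end points of sides of $D_1$ or $D_2$,
or intersection points of two distinct circles carrying such sides.
Near any other point of $\partial\Omega$, the set $\partial D_1\cup\partial D_2$ is a single arc.
There are two cases.
\begin{itemize}
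\item The point lies on $\partial D_1$. Then $D_1$ is on one side and $\Omega$ is on the other.
By analytic boundary regularity, $u_1$ continues across the arc, and it satisfies the boundary condition
of $D_1$.
\item The point lies in $G_1\cap\partial G_0\subset\partial D_2$. Then $G_0$ is on one side and $\Omega$
is on the other. The field $u_1$ is analytic there. Since $u_1=u_2$ in $G_0$, it satisfies the boundary
condition of $D_2$.
\end{itemize}
Proposition \ref{key} shows that $u_1$ extends to an entire solution.
Then $u_1-u^i$ is an entire radiating solution, so it vanishes \cite{CK}.
This contradicts the assumption that the far-field pattern is not zero. Hence $D_1=D_2$.

If some arc were sound-soft for one obstacle and sound-hard for the other, the Cauchy data of
$u_1=u_2$ would vanish on it. Then $u_1=0$, and the scattered field $-u^i$ would again be entire and
radiating. This is the same contradiction. Theorem \ref{general} is proved.

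For Theorem \ref{main} it remains to check that a plane wave always has a nonzero far-field pattern.
Otherwise $u=e^{ikx\cdot d}$ in $G$. This function has no zeros, so every side is sound-hard and
$d\cdot\nu=0$ on $\partial D$. That is impossible, because
$$\int_{\partial D}(x\cdot d)(d\cdot\nu)\,dS=|D|>0 .$$
This completes the proof of Theorem \ref{main}. \hfill$\Box$

\medskip\noindent
{\bf Remark 2.1.} The argument does not settle Schiffer's problem for general smooth obstacles.
It uses the fact that reflections in circles are globally defined and injective.
For other algebraic curves, such as ellipses, the reflection has branch points.
Nor does it cover the point source of \cite{I2}, whose field has rate zero, or three dimensions,
where reflection cannot be localized to a path in the same way. These cases are not treated here.

\section{Other applications}

We give one application of Theorem \ref{general} and one of Lemma \ref{reflect}.

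\subsection{Obstacle above a reflecting ground}

Let $D$ be a sound-soft circular polygon whose closure lies in the half-plane $x_2>0$,
and let the line $x_2=0$ be sound-soft. Denote reflection in this line by $*$.
For $d=(d_1,d_2)\in S^1$ with $d_2<0$, the field in the absence of $D$ is
$$u^i=e^{ikx\cdot d}-e^{ikx\cdot d^*}.$$
The scattered field $u-u^i$ is radiating, and its far-field pattern is defined on the upper half of $S^1$.

\begin{theorem}
For any fixed $k$ and $d$, this far-field pattern determines $D$.
\end{theorem}

\begin{proof}
The odd extension of $u$ is the total field of the circular polygon $D\cup D^*$ for the incident field $u^i$.
Its far-field pattern is odd, so it is known on all of $S^1$.
Write $d=e^{i\theta_0}$. Then $|b_n|=2|\sin n\theta_0|$ with $\theta_0\notin\pi\mathbb Z$,
so \eqref{type} holds.
If the pattern were zero, $u^i$ would vanish on $\partial D$. But the zeros of $u^i$ form a discrete family
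of horizontal lines. Theorem \ref{general} therefore applies.
\end{proof}

\subsection{Unsolvability of the far-field equation}

The linear sampling method is built on the {\it far-field equation}
\begin{equation}\label{ffe}
\int_{S^1}F_D(\varphi;d,k)\,g(d)\,dS(d)=\frac{e^{i\pi/4}}{\sqrt{8\pi k}}\,e^{-ik\varphi\cdot y},
\qquad\varphi\in S^1,
\end{equation}
where $y\in\R^2$ is given and $g\in L^2(S^1)$ is unknown.
It is shown in \cite{I2} that, for a sound-hard obstacle, a suitable corner makes \eqref{ffe} unsolvable.
For a sound-soft obstacle, a flat or circular piece of boundary has almost the same effect.

\begin{theorem}
Let $D$ be a bounded sound-soft obstacle with Lipschitz boundary and connected exterior.
Suppose that $\partial D$ contains an arc of a circle or line $\Gamma$.
If \eqref{ffe} has a solution, then $\Gamma$ is a proper circle with center $y$.
In particular, for a sound-soft circular polygon, \eqref{ffe} is unsolvable unless $D$ is a disc
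with center $y$.
\end{theorem}

\begin{proof}
Let $g$ be a solution, and let $v_g$ be the Herglotz wave with kernel $g$.
As in \cite{I2}, Rellich's lemma shows that $y\in D$ and that the wave scattered from $v_g$ is
$\frac i4H_0^{(1)}(k|x-y|)$. Hence
$$f=\re\Big(v_g+\frac i4H_0^{(1)}(k|x-y|)\Big)$$
is a solution in $\R^2\setminus\{y\}$. It vanishes on $\partial D$ and tends to $+\infty$ at $y$.
If $y$ were on $\Gamma$, analyticity would force $f$ to vanish along $\Gamma$ up to $y$.
So $y\notin\Gamma$.

Let $\sigma$ be the reflection in $\Gamma$, and suppose that $\sigma(y)$ is finite.
Then $\sigma(y)\ne y$. Choose a compact path $\eta$ from the given arc to $\sigma(y)$ that avoids $y$ and
$\sigma(\infty)$, and reaches $\sigma(y)$ only at its end.
The function $f$ continues along $\eta$. By Lemma \ref{reflect} it continues along $\sigma\eta$,
including the end point $y$. This contradicts the singularity of $f$ at $y$.
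Thus $\sigma(y)=\infty$, that is, $y$ is the center of $\Gamma$.

For a circular polygon this applies to every side. So $\partial D$ consists of circles centered at $y$.
Since the exterior is connected, $D$ is a disc.
\end{proof}

\end{document}
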